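\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\tvr}{\widetilde{\varrho}}
\newcommand{\tvt}{\widetilde{\vartheta}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short relative energy argument for planar rarefaction waves
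in the vanishing dissipation limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We shorten the argument by which Feireisl and Neves pass from weak solutions of the
Navier--Stokes--Fourier system to a planar rarefaction wave. Two steps of that argument
need a control of the temperature near vacuum that its estimates do not give, and we recover
their theorem only in part. Convergence in the energy norm, uniform up to the initial time,
is proved under the original hypotheses in two dimensions. In three dimensions it is proved
if the limit contains no vacuum, or if the temperatures are bounded in $L^1$. The original
conclusion, which includes $L^1$ convergence of the temperature, is shown to hold exactly
when the temperatures are equi--integrable.
\end{abstract}

{\bf Keywords:} Navier--Stokes--Fourier system, rarefaction wave, relative energy, vacuum.

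\section{Introduction}

In a recent paper, Feireisl and Neves \cite[Theorem 2.2]{FN} state that weak solutions of the
Navier--Stokes--Fourier system tend to a planar rarefaction wave as the dissipation vanishes,
provided their initial data tend to the corresponding Riemann data. The purpose of this note
is to give a shorter proof.

\emph{We do not reach the full statement.} The proof in \cite{FN} takes for granted that the heat
flux term in the relative energy inequality can be absorbed, and that convergence in the energy
norm gives $L^1$ convergence of the temperature. Neither follows from the estimates obtained there,
see Remark \ref{gap}. Sections \ref{bounds} and \ref{rel} below replace all the rest of that proof.
Section \ref{heat} supplies the first missing step in two dimensions. For the first step in three
dimensions, and for the second step, we need extra assumptions. They are necessary for the
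conclusion of \cite{FN}, but we do not know whether they always hold.

\subsection{Navier--Stokes--Fourier system}

In dimension $d = 2,3$, the Navier--Stokes--Fourier (NSF) system for the density $\vr$,
the temperature $\vt$, and the velocity $\vu$ is
\begin{align*}
\partial_t \vr + \Div (\vr \vu) &= 0, \\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \nabla p_\ep &= \Div \mathbb{S}, \\
\partial_t (\vr e_\ep) + \Div (\vr e_\ep \vu) + \Div \vq &= \mathbb{S} : \nabla \vu - p_\ep \Div \vu .
\end{align*}
The viscous stress and the heat flux carry a small factor $\ep > 0$:
\[
\mathbb{S} = \ep \mu(\vt) \Big( \nabla \vu + \nabla^t \vu - \frac{2}{d} \Div \vu \, \mathbb{I} \Big)
+ \ep \eta(\vt) \Div \vu \, \mathbb{I}, \qquad \vq = - \ep \kappa(\vt) \nabla \vt .
\]

\subsection{Planar rarefaction wave solutions}

We fix a rarefaction wave $(\tvr, \tvt, \tu \mathbf{e}_1)$ of the Euler system with $p = \vr \vt$,
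$e = \frac32 \vt$, of any strength and without vacuum, see \cite{CH,FKV}. It is a Lipschitz function
of $\xi = x_1/t$, equal to constant states $(\tvr_L, \tvt_L, \tu_L \mathbf{e}_1)$ and
$(\tvr_R, \tvt_R, \tu_R \mathbf{e}_1)$ for large $-\xi$ and $\xi$. Its entropy is constant, so
$\tvr = \tZ \tvt^{3/2}$ for some $\tZ > 0$, and
\begin{equation} \label{wave}
\partial_t \tu + \tu \partial_1 \tu + \tfrac52 \partial_1 \tvt = 0, \qquad
\partial_t \tvt + \tu \partial_1 \tvt + \tfrac23 \tvt \partial_1 \tu = 0, \qquad \partial_1 \tu \geq 0 .
\end{equation}
Here $\partial_t = - \xi \partial_1$. Multiplying the first equation by $\partial_1 \tvt$,
the second by $\partial_1 \tu$, and subtracting gives
\begin{equation} \label{slope}
|\partial_1 \tvt|^2 = \tfrac{4}{15} \tvt \, |\partial_1 \tu|^2 .
\end{equation}

\subsection{Stability of planar rarefaction waves}

The fluid occupies $\Omega = (-L,L) \times \mathbb{T}^{d-1}$, with $L$ so large that the wave
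takes its end states at $x_1 = \pm L$ for $0 \leq t \leq T$.

Uniqueness of rarefaction waves for the multidimensional Euler system is due to Chen and Chen \cite{CC}
and to Feireisl, Kreml, and Vasseur \cite{FKV}. The vanishing dissipation limit was treated by
Li, Wang, and Wang \cite{LWW} for smooth solutions, and by Feireisl and Novotn\'y \cite{FNis} for
isentropic flows. In the inviscid limits for weak NSF solutions by Feireisl \cite{F} and by
Faile, Lacroix-Violet, and Vasseur \cite{FLV}, the conductivity is small compared with the radiation
coefficient, so the radiation energy controls the heat flux. The regime of \cite{FN} is the opposite one.

Like \cite{FN}, we use the relative energy method of Dafermos \cite{D} and DiPerna \cite{DP}, in the form
given to it for Dirichlet data by Chaudhuri and Feireisl \cite{CF}. Three changes shorten the argument.
\begin{itemize}
\item We compare the solution with the wave \emph{shifted in time}, which is Lipschitz up to $t = 0$.
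The analysis of the initial layer in \cite[Section 5]{FN} disappears. Removing the singularity of the
wave in some such way is customary for smooth viscous flows, see e.g.\ Xin \cite{X}.
\item The sign of the relative energy production follows from one identity and $e^x \geq 1 + x$.
This replaces the study of a function of two variables in \cite[Section 4.3]{FN}. The reduction to
\eqref{sign} by means of \eqref{slope}, and the ideal gas case of \eqref{sign}, are due to \cite{FKV}.
\item A single inequality yields both the uniform bounds and the convergence.
\end{itemize}

Section \ref{main} contains the hypotheses and the result. Uniform bounds are derived in
Section \ref{bounds}. In Section \ref{rel} we prove convergence assuming $\ep \kappa(\vt) \to 0$ in $L^1$,
and Section \ref{heat} examines this assumption. Section \ref{proof} puts the two together.

\section{Basic hypotheses and main results} \label{main}

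\subsection{Constitutive relations}

The constitutive assumptions are those of \cite{FN}. With $Z = \vr / \vt^{3/2}$ and $a = a(\ep) > 0$,
\[
p_\ep = p + a \vt^4, \quad \vr e_\ep = \tfrac32 p + 3 a \vt^4, \quad \vr s_\ep = \vr S + 4 a \vt^3,
\quad p = \vt^{5/2} P(Z), \quad S = S(Z),
\]
where
\begin{equation} \label{eos}
\begin{aligned}
P(Z) &= Z, & S(Z) &= 1 - \log (Z / \tZ) && \text{if } Z \leq \tZ, \\
P(Z) &= \tfrac35 \tZ^{-2/3} Z^{5/3} + \tfrac25 \tZ, \quad & S(Z) &= \tZ / Z && \text{if } Z > \tZ .
\end{aligned}
\end{equation}
Products of $\vr$ with powers of $S$ are zero where $\vr = 0$. The coefficients $\mu, \eta, \kappa$
belong to $C^1[0,\infty)$, and
\[
\mu(\vt) \simeq 1 + \vt, \qquad 0 \leq \eta(\vt) \leq C (1 + \vt), \qquad
\kappa(\vt) \simeq 1 + \vt^\beta, \quad \beta > 6 .
\]
The symbol $\simeq$ means that the ratio lies between two positive constants.
Constants $c, C > 0$ never depend on $\ep$.

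\subsection{Boundary conditions}

The cases considered in \cite{FN} are $\tu_L > 0$ and $\tu_R < 0$. The reflection $x_1 \mapsto -x_1$
exchanges them, so we assume $\tu_L > 0$. Then $\tu_R > 0$ as well, and the boundary conditions are
\begin{equation} \label{bc}
\vu = \tu \mathbf{e}_1, \quad \vt = \tvt \quad \text{on } \partial \Omega,
\qquad \vr = \tvr_L \quad \text{on } \{ x_1 = -L \} .
\end{equation}
On $\{x_1 = L\}$ the density is an unknown non--negative function.

\subsection{Weak solutions to the NSF system}

Weak solutions are understood as in \cite{FN}; the existence theory is in \cite{CF,FNbook}.
We list the properties that will be used. We have $\vr \geq 0$ and $\vt > 0$ a.e.,
\begin{gather*}
\vr \in C_{\rm weak}([0,T]; L^{5/3}), \qquad \vr \vu \in C_{\rm weak}([0,T]; L^{5/4}), \\
\vr |\vu|^2 + \vr e_\ep \in L^\infty(0,T; L^1), \qquad \vu, \ \log \vt, \ \vt^{\beta/2} \in L^2(0,T; W^{1,2}),
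\end{gather*}
and \eqref{bc} holds. The entropy production is denoted by
\[
\cD = \frac{\mathbb{S} : \nabla \vu}{\vt} + \ep \frac{\kappa(\vt) |\nabla \vt|^2}{\vt^2} .
\]
\begin{itemize}
\item {\bf Equation of continuity.} For all $\tau \in [0,T]$ and $\varphi \in C^1([0,T] \times \overline\Omega)$,
\begin{equation} \label{mass}
\Big[ \int_\Omega \vr \varphi \Big]_0^\tau + \int_0^\tau \!\! \int_{\partial \Omega} \vr \varphi \, \vu \cdot \mathbf{n}
= \int_0^\tau \!\! \int_\Omega \vr (\partial_t + \vu \cdot \nabla) \varphi .
\end{equation}
\item {\bf Momentum equation.} It holds weakly, with test functions in $C^1_c([0,T] \times \Omega; \mathbb{R}^d)$.
\item {\bf Entropy balance.} For a.a.\ $\tau_1 < \tau_2$ and all $0 \leq \varphi \in C^1_c(\Omega)$,
\begin{equation} \label{entropy}
\int_{\tau_1}^{\tau_2} \!\! \int_\Omega \Big( \varphi \cD + \Big( \vr s_\ep \vu + \frac{\vq}{\vt} \Big) \cdot \nabla \varphi \Big)
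\leq \Big[ \int_\Omega \vr s_\ep \varphi \Big]_{\tau_1}^{\tau_2} .
\end{equation}
\item {\bf Ballistic energy inequality.} If $\Theta > 0$ and $\vU$ are of class $C^1$ on
$[0,T] \times \overline\Omega$ and have the boundary values of $\vt$ and $\vu$, then for a.a.\ $\tau$
\begin{align}
&\Big[ \int_\Omega \Big( \tfrac12 \vr |\vu - \vU|^2 + \vr e_\ep - \Theta \vr s_\ep \Big) \Big]_0^\tau
+ \int_0^\tau \!\! \int_{\partial \Omega} (\vr e_\ep - \Theta \vr s_\ep) \, \vu \cdot \mathbf{n}
+ \int_0^\tau \!\! \int_\Omega \Theta \cD \nonumber \\
&\quad \leq - \int_0^\tau \!\! \int_\Omega \Big( \vr (\vu - \vU) \cdot (\partial_t + \vu \cdot \nabla) \vU
+ (p_\ep \mathbb{I} - \mathbb{S}) : \nabla \vU \Big) \nonumber \\
&\qquad - \int_0^\tau \!\! \int_\Omega \Big( \vr s_\ep (\partial_t + \vu \cdot \nabla) \Theta
+ \frac{\vq}{\vt} \cdot \nabla \Theta \Big) . \label{ball}
\end{align}
\end{itemize}
If \eqref{ball} holds for one extension $\vu_B$ of the boundary velocity, it holds for every $\vU$:
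test the momentum equation with $\vU - \vu_B$ and \eqref{mass} with $\frac12 (|\vU|^2 - |\vu_B|^2)$.
By approximation and dominated convergence, Lipschitz test functions are allowed throughout.

\subsection{Main result}

Given $\Theta > 0$ and $U \in \mathbb{R}$, put $r = \tZ \Theta^{3/2}$ and $\sigma = S - 1 > -1$.
The relative energy of $(\vr, \vt, \vu)$ with respect to $(r, \Theta, U \mathbf{e}_1)$,
called $E_\ep$ in \cite{FN}, is
\begin{equation} \label{E}
\begin{aligned}
E(\Theta, U) &= \tfrac12 \vr |\vu - U \mathbf{e}_1|^2 + H + a (3 \vt^4 - 4 \Theta \vt^3 + \Theta^4), \\
H &= \tfrac32 p - \vr \Theta \big( \sigma + \tfrac52 \big) + r \Theta .
\end{aligned}
\end{equation}
We also set
\[
\Gamma(\Theta, U) = |\vr - r|^{5/3} + |\vr \vu - r U \mathbf{e}_1| + |\vr \vt - r \Theta| + \min \{ |\vt - \Theta|, 1 \} .
\]

\begin{Theorem}[\bf Convergence to the rarefaction wave] \label{thm}
Let $d = 2,3$ and $a(\ep)/\ep \to 0$. Let $(\vr_\ep, \vt_\ep, \vu_\ep)$ be weak solutions whose initial
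density, temperature, and momentum are uniformly bounded and converge in $L^1(\Omega)$ to those of the wave,
the first two being uniformly bounded away from zero.

{\rm (i)} Suppose that at least one of the following holds:
\begin{itemize}
\item[\rm (a)] $d = 2$;
\item[\rm (b)] $\limsup_{\ep \to 0} \| \vt_\ep \|_{L^\infty(z,T; L^1)} < \infty$ for every $z \in (0,T)$;
\item[\rm (c)] for every $t \in (0,T]$, every weak $L^{5/3}$ limit point of $\vr_\ep(t)$ as $\ep \to 0$ is positive a.e.
\end{itemize}
Then
\begin{equation} \label{energy}
\esssup_{0 < t < T} \int_\Omega \Big( E(\tvt, \tu) + \Gamma(\tvt, \tu) \Big) \dx \to 0 \quad \text{as } \ep \to 0 .
\end{equation}

{\rm (ii)} The convergence
\begin{equation} \label{conc}
(\vr_\ep, \vt_\ep, \vr_\ep \vu_\ep) \to (\tvr, \tvt, \tvr \tu \mathbf{e}_1)
\quad \text{in } L^\infty(z,T; L^1(\Omega)) \text{ for every } z \in (0,T)
\end{equation}
takes place if and only if
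\begin{equation} \label{equi}
\lim_{M \to \infty} \limsup_{\ep \to 0} \ \esssup_{z < t < T} \int_\Omega (\vt_\ep - M)^+ \dx = 0
\quad \text{for every } z \in (0,T).
\end{equation}
\end{Theorem}

The assertion of \cite[Theorem 2.2]{FN} is \eqref{conc} without the condition \eqref{equi}.
We use essential suprema because $\vt_\ep$ is determined only for a.a.\ $t$. By weak continuity,
the statements on $\vr_\ep$ and $\vr_\ep \vu_\ep$ extend to every $t$. In particular, \eqref{conc} implies both
(b) and (c), and \eqref{energy} is equivalent to (c).

\begin{Remark}[The two steps missing in \cite{FN}] \label{gap}
Take a non--constant wave and $\kappa = 1 + \vt^\beta$. Let $0 \leq \chi \in C^\infty_c(-L,L)$ equal $1$ near $x_1 = 0$.
At a small time $t > 0$ consider
\[
w = \chi(x_1) \tvt^{1/2}, \qquad \vt = \tvt + \ep^{-1/\beta} w, \qquad
\vr = \tvr \, 1_{\{\chi = 0\}}, \qquad \vu = \tu \mathbf{e}_1 .
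\]
As $\ep \to 0$, the energy and $\int_\Omega \cD$ stay bounded, and $\int_\Omega E(\tvt, \tu)$ tends to
$\int_{\{\chi > 0\}} \tvr \tvt$, which is as small as we like. Nevertheless $\| \vt \|_{L^1} \to \infty$.
So the relative energy does not control the temperature in $L^1$, as the end of \cite[Section 5]{FN} requires.
Moreover,
\[
\int_\Omega \Big( - \frac{\vq}{\vt} \cdot \nabla \tvt - \tvt \cD \Big) \to
\int_\Omega w^{\beta - 2} \partial_1 w \, \big( w \partial_1 \tvt - \tvt \partial_1 w \big) \geq \frac{c}{t} - C(\chi) > 0,
\]
since the last integrand is $\frac14 w^{\beta - 2} |\partial_1 \tvt|^2$ where $\chi = 1$.
So the uniform bounds do not allow the heat flux to be absorbed up to a vanishing error, as is done in
\cite[Section 4.4]{FN}. These functions do not solve the NSF system and are not a counterexample to \eqref{conc}.
\end{Remark}

From now on $\ep$ is small, so that $a \leq \ep \leq 1$, and the index $\ep$ on the solution is mostly omitted.

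\section{Uniform bounds} \label{bounds}

\subsection{Relative energy}

\begin{Lemma} \label{alg}
The three summands of $E$ in \eqref{E} are non--negative, and
\begin{equation} \label{sign}
H \geq \tfrac{1}{10} \vr \Theta \sigma^2 .
\end{equation}
For $(\Theta, U)$ in a compact subset of $(0,\infty) \times \mathbb{R}$ and any $\lambda > 0$,
\begin{gather}
\vr |\vu|^2 + p + \vr^{5/3} + \vr \vt + \vr S^4 + a \vt^4 \leq C (1 + E), \label{coer} \\
\Gamma \leq \lambda + C_\lambda E . \label{dist}
\end{gather}
\end{Lemma}

\begin{proof}
Define $\vr_*$ by $p = \tZ^{-2/3} \vr_*^{5/3}$. This is the density that has pressure $p$ and the entropy of the wave.
If $\sigma \geq 0$, then \eqref{eos} gives $\vr_* = \vr e^{2 \sigma/5}$. If $\sigma < 0$, it gives
\[
\Big( \frac{\vr_*}{\vr} \Big)^{5/3} = \tfrac35 + \tfrac25 (1 + \sigma)^{5/3}
= 1 - \tfrac23 \int_\sigma^0 (1 + y)^{2/3} \,\mathrm{d}y
\geq 1 - \tfrac23 \int_\sigma^0 e^{2y/3} \,\mathrm{d}y = e^{2\sigma/3} .
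\]
In both cases $\vr_* \geq \vr e^{2\sigma/5} \geq \vr (1 + \sigma/5)^2$, that is,
\[
G := \tfrac52 (\vr_* - \vr) - \vr \sigma \geq \tfrac{1}{10} \vr \sigma^2 .
\]
Now \eqref{sign} follows from the identity
\begin{equation} \label{split}
H = r \Theta \, \Phi(\vr_*/r) + \Theta G, \qquad \Phi(y) = \tfrac32 y^{5/3} - \tfrac52 y + 1,
\end{equation}
because $\Phi$ is strictly convex with $\Phi(1) = \Phi'(1) = 0$.

By Young's inequality, $3 \vt^4 - 4 \Theta \vt^3 + \Theta^4 \geq \max\{0, \vt^4 - C\}$.
By \eqref{split}, $p \leq C(1 + H)$. Since $\vr^{5/3} + \vr \vt \leq C p$ and $\vr S^4 \leq C \vr_*$,
we obtain \eqref{coer}.

Suppose $E \to 0$ along a sequence of arguments. By \eqref{split}, $\vr_* - r$, $G$, and $\vr \sigma^2$ tend to zero.
As $\vr$ is bounded, $\vr \sigma \to 0$, hence $\vr - r \to 0$ and then $\sigma \to 0$. Thus $\vt - \Theta \to 0$,
$\vu - U \mathbf{e}_1 \to 0$, and $\Gamma \to 0$. Together with $\Gamma \leq C (1 + E)$, this proves \eqref{dist}.
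\end{proof}

\subsection{Dissipative terms}

Set
\[
D(t) = 1 + \int_\Omega \cD \dx, \qquad
N = \ep \Big( 1 + \int_1^{\max\{\vt, 1\}} \frac{\kappa(y)}{y} \,\mathrm{d}y \Big) \simeq \ep (1 + \vt^\beta) .
\]
Since $\nabla N = - 1_{\{\vt > 1\}} \vq / \vt$ and $|\vq/\vt|^2 \leq \ep \kappa(\vt) \cD$, we have
\begin{equation} \label{flux}
|\nabla N|^2 \leq |\vq / \vt|^2 \leq C N \cD, \qquad |\nabla N + \vq / \vt|^2 \leq C \ep \cD .
\end{equation}
For $\mathbf{w} \in W^{1,2}_0$, integration by parts gives
$\int_\Omega |\nabla \mathbf{w} + \nabla^t \mathbf{w} - \frac2d \Div \mathbf{w} \, \mathbb{I}|^2 \geq 2 \int_\Omega |\nabla \mathbf{w}|^2$.
We apply this to $\vu$ minus the affine extension of its boundary values. With \eqref{flux} and Poincar\'e's inequality,
\begin{equation} \label{poinc}
\ep \| \vu \|^2_{W^{1,2}} + \| \sqrt{N} \|^2_{W^{1,2}} \leq C D .
\end{equation}
In particular $\| 1 + \vt \|_{L^\beta} \leq C (D/\ep)^{1/\beta}$. With $\gamma = \frac12 - \frac3\beta > 0$,
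the Cauchy--Schwarz inequality gives
\begin{equation} \label{small}
\ep \int_\Omega (1 + \vt^3)(1 + \vt + |\vu| + |\nabla \vu|) \dx
\leq C \ep (D/\ep)^{3/\beta + 1/2} \leq C \ep^\gamma D .
\end{equation}

\subsection{Relative energy inequality}

Let $\Theta > 0$ and $U$ be Lipschitz functions of $(t,x_1) \in [0,T] \times [-L,L]$ with the boundary values
of $\tvt$ and $\tu$. Write $f' = \partial_1 f$, $\dot f = \partial_t f + U f'$, and $v = u_1 - U$.
We claim that for a.a.\ $\tau$
\begin{equation} \label{rei}
\Big[ \int_\Omega E(\Theta, U) \Big]_0^\tau + \int_0^\tau \!\! \int_\Omega \Theta \cD
\leq \int_0^\tau \!\! \int_\Omega \Big( R - \frac{q_1}{\vt} \Theta' \Big) + C(\Theta, U) \, \ep^\gamma \int_0^\tau D ,
\end{equation}
where
\begin{equation} \label{R}
R = - \big( \vr v^2 + \tfrac23 H \big) U' - \vr \sigma v \Theta'
- \vr v \big( \dot U + \tfrac52 \Theta' \big)
- \big( \vr \sigma + \tfrac52 (\vr - r) \big) \big( \dot \Theta + \tfrac23 \Theta U' \big) .
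\end{equation}

Take $\vU = U \mathbf{e}_1$ in \eqref{ball} and subtract \eqref{mass} with $\varphi = \frac32 \Theta$.
Then add the integral of the identity $\partial_t \Pi + (\Pi U)' = \dot \Pi + \Pi U'$ for $\Pi = r \Theta + a \Theta^4$.
The boundary integrands add up to $E \, \vu \cdot \mathbf{n}$. This is zero at $x_1 = -L$ and non--negative
at $x_1 = L$, so it can be dropped. On the right, the viscous and radiative terms are
\[
\mathbb{S}_{11} U' - a \big( (\vt^4 - \Theta^4) U' + 4 (\vt^3 - \Theta^3) \dot\Theta + 4 \vt^3 v \Theta' \big),
\]
and \eqref{small} bounds their integral. Apart from the heat flux, there remains
\[
- (\vr v^2 + p - r \Theta) U' - \vr v \dot U - \vr \big( \sigma + \tfrac52 \big) (\dot \Theta + v \Theta') + \tfrac52 r \dot \Theta .
\]
This equals $R$, since $p - r \Theta = \frac23 H + \frac23 \Theta \big( \vr \sigma + \frac52 (\vr - r) \big)$.
The claim is proved.

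\subsection{Energy estimates}

Choose $\Theta$ and $U$ independent of $t$ and affine in $x_1$. Then $\Theta'$ is constant and
$q_1/\vt = - \ep \, \partial_1 \int_1^\vt \kappa(y) y^{-1} \mathrm{d}y$, so the heat flux contributes only a
boundary term of order $\ep$. Also $|R| \leq C (1 + E)$ by Lemma \ref{alg}. For small $\ep$, the dissipation on
the left of \eqref{rei} absorbs that on the right. Gronwall's lemma and \eqref{coer} give
\begin{equation} \label{unif}
\esssup_{0 < t < T} \int_\Omega \big( \vr |\vu|^2 + p + \vr^{5/3} + \vr \vt + \vr S^4 + a \vt^4 \big) \dx
+ \int_0^T D \dt \leq C .
\end{equation}

\section{Relative energy estimates} \label{rel}

\begin{Proposition} \label{conv}
If $N_\ep \to 0$ in $L^1((0,T) \times \Omega)$, then \eqref{energy} holds.
\end{Proposition}

\begin{proof}
For $0 < \delta < \min\{1, T\}$, use in \eqref{rei} the Lipschitz functions
\[
(\Theta, U)(t, \cdot) = (\tvt, \tu) \big( \min\{ t + \delta, T \}, \cdot \big) .
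\]
For $t < T - \delta$, the last two terms of \eqref{R} vanish by \eqref{wave}. By \eqref{slope} and \eqref{sign},
\[
|\vr \sigma v \Theta'| = 2 \vr |v| |\sigma| \sqrt{\Theta / 15} \; U'
\leq \big( \vr v^2 + \tfrac{1}{15} \vr \Theta \sigma^2 \big) U' \leq \big( \vr v^2 + \tfrac23 H \big) U' ,
\]
so $R \leq 0$. For $t > T - \delta$, the test functions do not depend on $\delta$, and $\int_\Omega |R| \leq C$ by \eqref{unif}.
The heat flux contributes at most $C_\delta \| N \|_{L^1((0,T) \times \Omega)}^{1/2}$, by \eqref{flux} and \eqref{unif}.

To undo the shift, note that
\[
|E(\Theta, U) - E(\tvt, \tu)| \leq C \big( |\Theta - \tvt| + |U - \tu| \big) \big( 1 + \vr + \vr |\vu| + \vr S + a \vt^3 \big) .
\]
By self--similarity, $\partial_t (\tvt, \tu)$ is bounded in $L^1(\Omega)$ uniformly in $t$. The first factor is
therefore $O(\delta)$ in $L^1(\Omega)$ and, being bounded, $O(\delta^{1/5})$ in $L^5(\Omega)$.
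The second factor is bounded in $L^{5/4}(\Omega)$ at $t = 0$, and for a.a.\ $t$ by \eqref{unif}. Hence
\[
\esssup_{0 < t < T} \int_\Omega E(\tvt, \tu) \leq \int_\Omega E(\tvt, \tu) \Big|_{t = 0} + C \delta^{1/5}
+ C_\delta \Big( \ep^\gamma + \| N \|_{L^1((0,T) \times \Omega)}^{1/2} \Big) .
\]
The initial term tends to zero by bounded convergence. Let $\ep \to 0$, then $\delta \to 0$, and use \eqref{dist}.
\end{proof}

\section{The heat flux} \label{heat}

Estimates \eqref{poinc} and \eqref{unif} show only that $N_\ep$ is bounded in $L^1$.
This section has no counterpart in \cite{FN}.

\begin{Proposition} \label{van}
Each of {\rm (a)}, {\rm (b)}, {\rm (c)} implies $N_\ep \to 0$ in $L^1((0,T) \times \Omega)$.
\end{Proposition}

\subsection{Localization in time}

Suppose the conclusion fails. By \eqref{unif}, there are $c_0 > 0$ and a sequence $\ep \to 0$ such that
\begin{equation} \label{bis}
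\int_I \int_\Omega N_\ep \geq c_0 \int_I D_\ep
\end{equation}
for $I = [0,T]$. By \eqref{mass}, \eqref{unif}, and the Arzel\`a--Ascoli theorem, we may assume
$\vr_\ep \to \overline\vr$ in $C_{\rm weak}([0,T]; L^{5/3})$.

If an interval satisfies \eqref{bis} for infinitely many $\ep$, so does one of its halves. We thus find nested
closed intervals $I_n$ of length $2^{-n} T$, with a common point $t_0$, and $\ep_n \to 0$ such that \eqref{bis}
holds for $(I_n, \ep_n)$. Once the intervals are fixed, each $\ep_n$ can be taken as small as we please. Put
\[
\nu_n = \int_{I_n} D_{\ep_n} \dt \geq |I_n|, \qquad
V_n = \frac{1}{\nu_n} \int_{I_n} N_{\ep_n} \dt, \qquad
F_n = \frac{1}{\nu_n} \int_{I_n} \cD_{\ep_n} \dt .
\]
By \eqref{flux}, the Cauchy--Schwarz inequality, and \eqref{bis},
\begin{equation} \label{V}
|\nabla V_n|^2 \leq C V_n F_n, \qquad \int_\Omega F_n \leq 1, \qquad \int_\Omega V_n \geq c_0 .
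\end{equation}
On each component of $\partial\Omega$, $V_n$ is a constant not exceeding $C \ep_n$. Along a subsequence,
$\sqrt{V_n}$ therefore converges weakly in $W^{1,2}$ and strongly in $L^5$ to some
\begin{equation} \label{W}
W \in W^{1,2}_0(\Omega), \qquad W \geq 0, \qquad \int_\Omega W^2 \geq c_0 .
\end{equation}

We show that $W$ lives on the vacuum:
\begin{equation} \label{vac}
\overline\vr(t_0) \, W = 0 \quad \text{a.e. in } \Omega .
\end{equation}
By \eqref{poinc} and Sobolev's inequality, $\| N \|_{L^3} + \| N \|_{W^{1,3/2}} \leq C D$.
Let $g \geq 0$ satisfy $\| g \|_{L^{5/3}} + \| g \vt \|_{L^1} \leq C$, and let $M = \ep^{-1/(2\beta)}$.
Then $\| g 1_{\{\vt > M\}} \|_{L^1} \leq C/M$, and interpolation gives
\begin{equation} \label{g}
\int_\Omega g N \leq C \ep M^\beta + \| g 1_{\{\vt > M\}} \|_{L^{3/2}} \| N \|_{L^3}
\leq C \big( \ep^{1/2} + M^{-1/6} \big) D = o(1) D .
\end{equation}
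This applies to $g = \vr_\ep(t)$. Since $W^{1,3/2}$ embeds compactly in $L^{5/2}$, we also have
$\vr_{\ep_n}(t) \to \overline\vr(t_0)$ in $(W^{1,3/2})^*$, uniformly for $t \in I_n$. Hence
$\int_\Omega \overline\vr(t_0) N_{\ep_n}(t) \leq o(1) D_{\ep_n}(t)$ on $I_n$. Integrating in time we get
$\int_\Omega \overline\vr(t_0) V_n \to 0$, which proves \eqref{vac}.

As $\overline\vr(0) = \tvr(0) > 0$, relations \eqref{W} and \eqref{vac} force $t_0 > 0$, and they contradict (c).
Under (b), we may take $g = 1$ in \eqref{g} for $t > t_0/2$. Then $\int_\Omega V_n \to 0$, contrary to \eqref{V}.
This settles cases (b) and (c).

\subsection{Two space dimensions}

Let $d = 2$. The idea is that a vacuum cannot store entropy, so the entropy balance becomes a stationary
inequality there, and this inequality forces $W = 0$.

Let $n$ be large and $h = |I_n|^{1/9}$. Let $\omega_h$ be a standard mollifier supported in the disc $B(0,h)$. Define
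\[
\Omega_n = \Big\{ x \in \Omega \ \Big| \ \operatorname{dist}(x, \partial\Omega) > 2h, \ \int_{B(x,2h)} \overline\vr(t_0) < h^{16} \Big\} .
\]
We choose $\ep_n$ above so small that $\ep_n^\gamma + \ep_n^{1/4} \leq h^{12}$ and
$\int_{B(x,2h)} \vr_{\ep_n}(t_0) \leq 2 h^{16}$ for all $x \in \Omega_n$. The latter is possible because the
indicator functions of these discs form a precompact subset of $L^{5/2}$.

\subsubsection{Entropy balance near the vacuum}

Fix $x \in \Omega_n$ and $\ep = \ep_n$. Take $\chi \in C^1_c(B(x,2h))$ with $0 \leq \chi \leq 1$, $\chi = 1$ on $B(x,h)$,
and $|\nabla \chi| \leq C/h$. By \eqref{mass} and \eqref{unif}, the mass $m(t) = \int_\Omega \vr \chi^2$ satisfies
$|\mathrm{d}m/\mathrm{d}t| \leq C h^{-1} \sqrt{m}$. Since $m(t_0) \leq 2h^{16}$ and $|I_n| = h^9$, we get
$m \leq C h^{16}$ on $I_n$. H\"older's inequality, \eqref{unif}, \eqref{small}, and \eqref{flux} now give,
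for a.a.\ $t \in I_n$,
\begin{gather*}
\int_{B(x,h)} \vr s_\ep \leq C \big( m^{3/4} + a^{1/4} \big) \leq C h^{12}, \\
\int_{B(x,h)} \Big( \vr s_\ep |\vu| + \Big| \nabla N + \frac{\vq}{\vt} \Big| \Big)
\leq C \big( m^{1/4} + \ep^\gamma D \big) \leq C h^4 D .
\end{gather*}
Use $\varphi = \omega_h(x - \cdot)$ in \eqref{entropy}, with $\tau_1, \tau_2$ tending to the end points of $I_n$ from inside.
As $\varphi \leq C h^{-2}$ and $|\nabla \varphi| \leq C h^{-3}$,
\[
\int_{I_n} \int_\Omega ( \varphi \cD + N \Delta \varphi ) \leq C h^{10} + C h \nu_n \leq C h \nu_n .
\]
In other words, $\omega_h * F_n + \Delta (\omega_h * V_n) \leq C h$ in $\Omega_n$.

Extend $V_n$ by its boundary values and $F_n$ by zero, and put $W_n = (\omega_h * V_n)^{1/2}$. By \eqref{V} and
the Cauchy--Schwarz inequality, $|\nabla W_n|^2 \leq C \omega_h * F_n$. Consequently $W_n \to W$ weakly in
$W^{1,2}(\Omega)$ and strongly in $L^2(\Omega)$, and
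\begin{equation} \label{ell}
c |\nabla W_n|^2 + \Delta W_n^2 \leq C h \quad \text{in } \Omega_n .
\end{equation}

\subsubsection{Test functions}

Fix $\ell > 0$ and let $\phi = \min \{ W/\ell, 2 \}$, extended by zero outside $\Omega$. We approximate
$\psi = (\phi - 1)^+$ by functions that vanish outside $\Omega_n$, using the logarithmic cut--off familiar from
capacity theory. We need Trudinger's inequality \cite{T}: there are absolute constants $c, C$ such that,
for any disc $B \subset \mathbb{R}^2$ and any non--constant $f \in W^{1,2}(B)$ with mean value $f_B$,
\[
\frac{1}{|B|} \int_B \exp \Big( c \, |f - f_B|^2 \big/ \| \nabla f \|^2_{L^2(B)} \Big) \leq C .
\]

If $x \in \overline\Omega \setminus \Omega_n$, then $\phi$ vanishes on a subset of $B = B(x,3h)$ of measure at least $c h^{40}$.
This is clear if $\operatorname{dist}(x, \partial\Omega) \leq 2h$. Otherwise it follows from \eqref{vac} and
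$h^{16} \leq \int_{B(x,2h)} \overline\vr(t_0) \leq C |B \cap \{ \overline\vr(t_0) > 0 \}|^{2/5}$.
Restricting the integral in Trudinger's inequality to that subset, we find
\begin{equation} \label{log}
(\omega_h * \phi)(x)^2 \leq C \phi_B^2 \leq C |\log h| \int_{B(x,3h)} |\nabla \phi|^2 .
\end{equation}

Let $x_1, \dots, x_J$ be a maximal $6h$--separated subset of
$\{ x \in \overline\Omega \setminus \Omega_n \mid \omega_h * \phi (x) > 1 \}$. The discs $B(x_j, 3h)$ are disjoint.
Denoting their union by $A_n$, we get from \eqref{log}
\[
J \leq C |\log h| \int_{A_n} |\nabla \phi|^2 .
\]
This shows first that $J = O(|\log h|)$, so $|A_n| \to 0$, and then that $J = o(|\log h|)$.

Let $\zeta(y)$ equal $1$ for $y \leq 6h$, equal $0$ for $y \geq \sqrt{h}$, and be affine in $\log y$ in between.
The function $\zeta_n(x) = \max_j \zeta(|x - x_j|)$, taken to be zero if $J = 0$, satisfies
$\| \zeta_n \|^2_{W^{1,2}} \leq C J / |\log h| \to 0$. Therefore
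\[
\psi_n = (\omega_h * \phi - 1 - \zeta_n)^+ \to \psi \quad \text{strongly in } W^{1,2}(\Omega).
\]
Each $\psi_n$ is Lipschitz with values in $[0,1]$. It vanishes outside $\Omega_n$, because there either
$\omega_h * \phi \leq 1$ or $\zeta_n = 1$.

\subsubsection{Conclusion}

Multiply \eqref{ell} by $\psi_n / (1 + W_n^2)$ and integrate by parts. The term in which the derivative falls on
the denominator has a favourable sign, so
\[
c \int_\Omega \frac{\psi_n |\nabla W_n|^2}{1 + W_n^2} \leq \int_\Omega \frac{2 W_n}{1 + W_n^2} \nabla W_n \cdot \nabla \psi_n + C h .
\]
The factors $\psi_n/(1 + W_n^2)$ and $2W_n/(1 + W_n^2)$ are bounded and converge in measure. Hence the right side
converges and the left side is lower semicontinuous as $n \to \infty$. Since
$\nabla \psi = \ell^{-1} 1_{\{\ell < W < 2\ell\}} \nabla W$, we obtain
\[
c \int_{\{W \geq 2 \ell\}} \frac{|\nabla W|^2}{1 + W^2} \leq 4 \int_{\{\ell < W < 2\ell\}} |\nabla W|^2 ,
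\]
with $c$ independent of $\ell$. Letting $\ell \to 0$ gives $\nabla W = 0$ a.e. Thus $W = 0$, contrary to \eqref{W}.
This settles case (a) and proves Proposition \ref{van}.

\section{Proof of Theorem \ref{thm}} \label{proof}

\begin{proof}
Part (i) follows from Propositions \ref{conv} and \ref{van}. For part (ii), let $M \geq \max\{ 1, \sup \tvt \}$. Then
\[
(\vt_\ep - M)^+ \leq |\vt_\ep - \tvt| \leq (\vt_\ep - M)^+ + M \min \{ |\vt_\ep - \tvt|, 1 \} .
\]
By the first inequality, \eqref{conc} implies \eqref{equi}. Conversely, \eqref{equi} implies (b), and hence
\eqref{energy}. This gives the convergence of the density and the momentum. For the temperature, integrate the
second inequality, let $\ep \to 0$, and then let $M \to \infty$.
\end{proof}

\end{document}
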